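# Ground-state correlations of BCS-like models in every lattice direction, and a critical index 3/4

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the direction-dependent correlation lengths of the BCS-like lattice fermion models of Adamski, Jędrzejewski and Krokhmalskii. For the two-dimensional symmetric model we prove a closed asymptotic formula for the one-body density matrix, uniform over all directions. For the antisymmetric model we obtain the critical amplitude in all directions. For the symmetric model in any dimension we determine the index $\nu$ and its amplitude, in every lattice direction and at every critical point except the multicritical one. Exactly three values occur: $1$, $1/2$ and $3/4$. The value $3/4$ first appears in three dimensions, along Pythagorean directions such as $(5,4,3)$.

## 1. Introduction

A continuous quantum phase transition is usually assigned one index $\nu$, which describes the divergence of the correlation length $\xi$. Above one dimension this may be insufficient, because $\nu$ can depend on direction. Exactly solvable models allow this dependence to be studied in full.

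Adamski, Jędrzejewski and Krokhmalskii [1] examined such a family of pairing models in dimensions $d\le2$. In two dimensions they gave asymptotic formulae, without proofs, for the diagonal and for directions near an axis, and found $\nu=1$ and $\nu=1/2$. The remaining directions were treated numerically, as also stated in the sequel [2].

Related results concern a two-band insulator [3,4]. For its two-dimensional version, Jędrzejewski and Krokhmalskii [4] found the same two indices and a small-gap correlation length in oblique directions. Linear scaling of $1/\xi$ with a small gap was discussed in [5]. For the lattice Green function at real energies outside the band, Michta and Slade [6] proved asymptotics in all directions, with a decay rate given by a norm.

In the present models the decay rate need not be a convex function of position. A uniform imaginary shift of the momenta gives only convex bounds, so one has to decide which complex saddle points contribute. We do this and obtain three results.

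- Theorem 1 gives the asymptotics of the two-dimensional symmetric model in all directions, for all $\mu J\ne0$.
- Theorem 2 gives the critical correlation length of the antisymmetric model in all directions.
- Theorem 3, the main result, classifies the critical behavior of the symmetric model in all dimensions. To our knowledge the index $3/4$ is new.

Bessel representations of lattice propagators are classical (see [6]), as is their splitting into Hankel functions followed by rotation of contours (see [7]).

Section 2 defines the models. Section 3 treats two dimensions, and Section 4 arbitrary dimension. Section 5 lists the resulting indices, and Section 6 is a summary.

## 2. The models and their ground-state correlation functions

The Hamiltonian of [1] is
$$
H=\sum_{k,\sigma}\varepsilon_kc^\dagger_{k\sigma}c_{k\sigma}-J\sum_k\Delta_k\,(c^\dagger_{k\uparrow}c^\dagger_{-k\downarrow}+\text{h.c.}),
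\qquad \varepsilon_k=s_k-\mu,\quad s_k=\sum_{j=1}^d\cos k_j .
$$
The symmetric model has $\Delta_k=s_k$. The antisymmetric model has $d=2$ and $\Delta_k=\cos k_1-\cos k_2$. For $r\ne0$ the ground-state one-body density matrix is
$$
G(r)=-\frac12\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac{\varepsilon_k}{E_k}\,e^{ik\cdot r},
\qquad E_k=\sqrt{\varepsilon_k^2+J^2\Delta_k^2}. \tag{1}
$$
Since $G$ oscillates, we define the correlation length along $x\in\mathbb Z^d\setminus\{0\}$ by
$$
\frac1\xi=-\limsup_{N\to\infty}\frac{\log|G(Nx)|}{N|x|}.
$$
By symmetry we may assume $\mu>0$, $J>0$ and $x_1\ge\dots\ge x_d\ge0$. For $d=2$, $\varphi\in[0,\pi/4]$ denotes the polar angle of the direction. We put
$$
\theta=\arctan J,\qquad z=\frac{\mu}{1-iJ}=a+ib,\qquad\text{so that }\arg z=\theta .
$$

In the symmetric model,
$$
\frac{\varepsilon_k}{E_k}=\frac{(s_k-a)\cos\theta-b\sin\theta}{\sqrt{(s_k-a)^2+b^2}} .
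$$
Insert the transforms
$$
\frac1{\sqrt{y^2+b^2}}=\frac2\pi\int_0^\infty K_0(bt)\cos yt\,dt,\qquad
\frac y{\sqrt{y^2+b^2}}=\frac{2b}\pi\int_0^\infty K_1(bt)\sin yt\,dt,
$$
and integrate over $k$. With $\mathcal J_m$ the Bessel function, this gives $G=\operatorname{Re}\mathcal I$, where
$$
\mathcal I(r)=(-i)^{\sum r_j}\int_0^\infty A(t)\,e^{izt}\prod_j\mathcal J_{r_j}(t)\,dt,
\qquad
A(t)=\frac b\pi e^{bt}\,[\sin\theta\,K_0(bt)-i\cos\theta\,K_1(bt)]. \tag{2}
$$
The function $A$ is holomorphic for $\operatorname{Re}t>0$, and $A(t)\sim-ie^{i\theta}\sqrt{b/2\pi t}$ at infinity.

We use two standard facts [8, §§10.14, 10.19, 10.20]. Let
$$
\lambda_j(\tau)=\sqrt{1-x_j^2/\tau^2},\qquad \psi_j(\tau)=\tau\lambda_j-x_j\arccos(x_j/\tau),\qquad \psi_j'=\lambda_j .
$$

**(B1)** We have $\mathcal J=\frac12(H^++H^-)$, and the Hankel functions satisfy
$$
H^\pm_{Nx_j}(N\tau)=(2/\pi N\tau\lambda_j)^{1/2}\,e^{\pm i(N\psi_j-\pi/4)}\,(1+O(1/N)).
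$$
This is uniform for $\operatorname{Re}\tau\ge x_j+\epsilon$, and for large $|\tau|$ with $|\arg\tau|\le3\pi/4$.

**(B2)** For $x_j>0$, continue $\lambda_j$ and $\psi_j$ from the upper side of the cut $[x_j,\infty)$ to the rest of the right half-plane. Off the cut, $\mathcal J_{Nx_j}(N\tau)$ is given locally uniformly by the above expression for $\frac12H^-$. Kapteyn's inequality $|\mathcal J_{Nx_j}(N\tau)|\le e^{N\operatorname{Im}\psi_j}$ holds everywhere, including the cut.

Below, $c$ denotes positive constants independent of $N$ and of the distance to the critical point. Constants implied by $O(\cdot)$ as $N\to\infty$ may depend on that distance.

## 3. The two-dimensional case

### 3.1 The symmetric model

With principal branches, define
$$
\zeta=\frac{2(1+iJ)}\mu,\qquad m_\pm=\cos\varphi\pm\sin\varphi,\qquad R=\sqrt{\sin^22\varphi+\zeta^2\cos^22\varphi},
$$
$$
\ell_*=\sqrt{\frac{1+R}{1-\zeta^2}},\qquad
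\kappa=\sum_\pm\frac{m_\pm}2\log\frac{\ell_*+m_\pm}{\ell_*-m_\pm}.
$$

**Theorem 1.** *For all $\mu,J>0$, uniformly in $\varphi$ as $|r|\to\infty$,*
$$
G(r)=\frac{\sqrt{\sin\theta}}{\pi|r|}\operatorname{Re}\left[\frac{e^{i(\pi/4-\theta/2)}}{\sqrt{2R}}\;e^{-\kappa|r|}\,\bigl(1+O(|r|^{-1})\bigr)\right]. \tag{3}
$$
*In every lattice direction, $1/\xi=\operatorname{Re}\kappa$.*

**Proof.** *A Barnes integral.* Put $p=i\bar z$, so that $\arg p=\pi/2-\theta$. The Laplace representations of $e^{bt}K_0(bt)$ and $e^{bt}K_1(bt)$, followed by a rotation of the integration ray, give
$$
\int_0^\infty\overline{A(t)}\,e^{-pt}t^Ldt=\Gamma(L+1)\,p^{-L}B(L),\qquad
B(L)=\frac i\pi\int_0^\infty\frac{be^{-i\theta}+py\cos\theta}{\sqrt{py(py+2b)}}\,\frac{dy}{(1+y)^{L+1}} .
$$
The function $B$ is bounded for $\operatorname{Re}L\ge1$. By Watson's lemma, $B(L)=ie^{-i\theta}\sqrt{b/2\pi pL}\,(1+O(1/L))$ in closed subsectors of the right half-plane.

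Let $r_\pm=r_1\pm r_2$. The Barnes integral for a product of two Bessel functions [8, (10.9.29)] turns (2) into
$$
\overline{\mathcal I}=\frac1{4\pi i}\int
\frac{i^{r_+}\,\Gamma(\frac{r_+-L}2)\,\Gamma(L+1)^2\,(2p)^{-L}B(L)}
{\Gamma(\frac{L+r_+}2+1)\,\Gamma(\frac{L+r_-}2+1)\,\Gamma(\frac{L-r_-}2+1)}\,dL .
$$
The contour is an upward vertical line with $0<\operatorname{Re}L<r_+$. The only poles with $\operatorname{Re}L>0$ lie in $[r_+,\infty)$.

Set $N=|r|$ and $L=N\ell$. In the open first quadrant, Stirling's formula shows that the integrand equals
$$
\frac{2p\,e^{\Psi'(\ell)}}{N\ell}\,B(N\ell)\,e^{N\Psi(\ell)}\,(1+O(1/N)),
$$
where
$$
\Psi'=\log\zeta-\frac12\sum_\pm\log\Bigl(1-\frac{m_\pm^2}{\ell^2}\Bigr),\qquad
\Psi=\ell\Psi'+\sum_\pm\frac{m_\pm}2\log\frac{\ell-m_\pm}{\ell+m_\pm}.
$$
The function $h=\operatorname{Re}\Psi$ is continuous in the closed quadrant. Near $(0,m_+)$ the integrand is still bounded by $e^{Nh}$ times a power of $N$, by the reflection formula.

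*The saddle.* The equation $\Psi'=0$ reads $1-2\ell^{-2}+\ell^{-4}\cos^22\varphi=\zeta^2$. It has exactly one root in the quadrant, namely $\ell_*$. There,
$$
\Psi(\ell_*)=-\kappa,\qquad \ell_*^3\Psi''(\ell_*)=p^2R/2\ne0 .
$$

*The contour.* The vertical derivative of $h$ is
$$
\frac{\partial h}{\partial\operatorname{Im}\ell}=-\theta+\frac12\sum_\pm\arg\Bigl(1-\frac{m_\pm^2}{\ell^2}\Bigr).
$$
It equals $-\theta$ on the imaginary axis and on $(m_+,\infty)$, and it tends to $-\theta$ at infinity. On $(0,m_+)$ it is at least $\pi/2-\theta>0$.

Let $V_1,V_2$ be the components of $\{h<h(\ell_*)\}$, in the closed quadrant, that contain the two valleys at $\ell_*$. We show that one is unbounded and the other meets $(0,m_+)$.

1. They are distinct. Otherwise a loop with $h\le h(\ell_*)$ would enclose an ascending sector at $\ell_*$, contrary to the maximum principle.
2. An unbounded component contains a vertical ray on which $h\to-\infty$. Any two such rays can be joined far up within the sublevel set. So at most one component is unbounded.
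3. On a bounded component, $h$ attains its minimum on the boundary of the quadrant. The signs above force this minimum into $[0,m_+]$. So the component meets $(0,m_+)$.
4. They are not both bounded. Otherwise a path through $\ell_*$ and a segment of $(0,m_+)$ would enclose an ascending sector. The maximum of $h$ over the enclosed region would lie on the segment, where $h$ increases into the region.

Hence some path starts on $(0,m_+)$, crosses $\ell_*$, ends with a vertical ray, and elsewhere has $h<h(\ell_*)$. We complete it by its mirror image in the real axis. On the mirror image the bound on the integrand gains the factor $e^{-2N|\operatorname{Im}\ell|\arg p}$, so only $\ell_*$ contributes.

*Evaluation.* Laplace's method gives
$$
\overline{\mathcal I}=\frac{ie^{-i\theta}\sqrt{bp}}{2\pi N\sqrt{\ell_*^3\Psi''(\ell_*)}}\;e^{-N\kappa}\,(1+O(1/N)).
$$
The path survives small changes of $(\zeta,\varphi)$. Therefore the estimate is uniform in $\varphi$, and the branch of the square root depends continuously on the parameters.

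To fix the branch, take $\varphi=\pi/4$ and let $\theta\to\pi/2$ at fixed $|\zeta|$. The saddle tends to a point of $(0,m_+)$ with $\Psi''>0$ and is crossed upwards. So the root equals $+p\sqrt{R/2}$, and (3) follows from $b=|p|\sin\theta$.

Finally, $0\le\arg R\le\theta$, so the coefficient in the brackets of (3) has positive real part. Along a lattice ray the phase of $e^{-\kappa|r|}$ returns arbitrarily close to zero infinitely often. Thus $1/\xi=\operatorname{Re}\kappa$. ∎

On the axes and diagonals, (3) reproduces the decay rates and phases of [1]. Its overall sign is opposite to the one printed there, and its axial amplitude is smaller by the factor $(1+J^2)^{1/4}$.

If $\mu\to0$ with $\mu^{-1}\cos2\varphi$ fixed, then $\ell_*$ and $m_-$ are of order $\mu$, and $1/(\mu\xi)$ tends to a function of $J$ and $\mu^{-1}\cos2\varphi$. The crossover from $\nu=1$ to $\nu=1/2$ therefore occupies an angle of order $\mu$ around the diagonal.

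### 3.2 The antisymmetric model

**Theorem 2.** *Let $J>0$ and $\delta=\mu-2\downarrow0$. In every lattice direction,*
$$
\frac1\xi\sim\sqrt{\delta\;\frac{1+\sqrt{1+J^2\cos^22\varphi}}{1+J^2}} . \tag{4}
$$

**Proof.** Put $\alpha_1=1+iu$, $\alpha_2=1-iu$ and $P_u=\mu-\alpha_1\cos k_1-\alpha_2\cos k_2$. Then
$$
\frac{|\varepsilon_k|}{E_k}=\frac1\pi\int_{-J}^J\frac{|\varepsilon_k|}{P_u}\,\frac{du}{\sqrt{J^2-u^2}},
\qquad \frac{|\varepsilon_k|}{P_u}=1-u\,\partial_u\log P_u .
$$
Taking Fourier coefficients, with $I_m$ the modified Bessel function, we get
$$
G(r)=\frac1\pi\operatorname{Re}\int_0^J\frac{u\,\partial_uW_u}{\sqrt{J^2-u^2}}\,du,\qquad
W_u=\int_0^\infty e^{-\mu t}I_{r_1}(\alpha_1t)\,I_{r_2}(\alpha_2t)\,\frac{dt}t .
$$
Let $r=Nx$ and $t=N\tau$. Let $u$ lie in a small complex neighborhood of $[0,J]$, and fix a large $T$.

Shifting the contour by $i\eta$ in the Fourier integral for $I_{r_1}$ gives
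$$
|I_{r_1}(\alpha_1t)|\le\exp\bigl[t(\operatorname{Re}\alpha_1+O(\eta^2))-r_1\eta\bigr].
$$
So the range $\tau\le T$ contributes $O(e^{-cN})$.

For $\tau\ge T$, split both factors by (B1), applied at the arguments $-i\alpha_1\tau$ and $i\alpha_2\tau$. Terms containing a decaying wave $e^{-\alpha_jt}$ contribute $O(e^{-cN})$ on the real axis. The remaining term has the exponent
$$
-N\Bigl[\delta\tau+\frac{\Lambda}{2\tau}+O(\tau^{-3})\Bigr],\qquad
\Lambda(u)=\frac{x_1^2}{\alpha_1}+\frac{x_2^2}{\alpha_2},\qquad \operatorname{Re}\Lambda>0 .
$$
Move its contour along $|\tau|=T$ to the ray through the saddle $\tau\sim\sqrt{\Lambda/2\delta}$. Both Hankel arguments stay in the sector allowed by (B1), and the arc contributes $O(e^{-cN})$.

On the ray the bracket is approximately $e^{i\arg\Lambda/2}\bigl(\delta|\tau|+|\Lambda|/2|\tau|\bigr)$. For small $\delta$ its real part therefore has a unique, nondegenerate minimum, at the saddle. It follows that
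$$
W_u=N^{-3/2}C(u)\,e^{-N\kappa(u)}\,(1+O(1/N)),
$$
uniformly in $u$. Here $C\neq0$ and $\kappa$ are holomorphic, and $\kappa/\sqrt\delta\to\sqrt{2\Lambda}$ uniformly as $\delta\to0$. Cauchy's estimate allows us to differentiate in $u$.

For real $u$,
$$
\bigl(\operatorname{Re}\sqrt{2\Lambda}\bigr)^2=|\Lambda|+\operatorname{Re}\Lambda=|x|^2\,\frac{1+\sqrt{1+u^2\cos^22\varphi}}{1+u^2},
$$
which has negative derivative for $u>0$. The endpoint $u=J$ thus dominates, and
$$
G(Nx)=N^{-1}\operatorname{Re}\bigl[C'e^{-N\kappa(J)}(1+o(1))\bigr],\qquad C'\ne0 .
$$
If $x_1>x_2$, then $0<|\operatorname{Im}\kappa(J)|<\pi$ for small $\delta$. If $x_1=x_2$, then $W_u$ is real, and so are $C'$ and $\kappa(J)$. In both cases the leading term does not vanish identically, so $|x|/\xi=\operatorname{Re}\kappa(J)$. ∎

By (4), the critical amplitude of $1/\xi$ increases from the diagonal to the axis for every $J$. The nonmonotonicity suggested in [1] for $J<1/4$ comes from the truncated expansion about the axis.

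## 4. The symmetric model in arbitrary dimension

The gap closes on the $J$-axis and on the segment $|\mu|\le d$ of the $\mu$-axis. As in [1], we exclude the multicritical point $(0,0)$ and use two kinds of paths. Along each, $z$ tends to a real value $\mu_c$. We write $w=z-\mu_c$ and $\omega=\lim\arg w$.

- On a **$\mu$-path**, $J$ is fixed and $\mu\downarrow0$. Then $\mu_c=0$, $|w|=\mu\cos\theta$ and $\omega=\theta$.
- On a **$J$-path**, $\mu\in(0,d]$ is fixed and $J\downarrow0$. Then $\mu_c=\mu$, $|w|\sim\mu J$ and $\omega=\pi/2$.

Call $\mu_c$ a *van Hove value* if $d-\mu_c$ is an even integer. For such a value put $n=(d+\mu_c)/2$ if $\mu_c<d$, and $n=0$ if $\mu_c=d$. Define
$$
Q_q=x_1^{2q}-\sum_{j=2}^{n+1}x_j^{2q}+\sum_{j=n+2}^{d}x_j^{2q}.
$$

**Theorem 3.** *Fix $d\ge1$, a lattice direction $x$, and a path of either kind.*

*(i) If $\mu_c$ is a van Hove value and $Q_1>0$, then $\nu=1/2$:*
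$$
|x|/\xi\sim\sqrt{2Q_1|w|}\;\sin(\omega/2).
$$

*(ii) If $\mu_c$ is a van Hove value, $Q_1=0$ and $x_1>x_2$, then $Q_2>0$ and $\nu=3/4$:*
$$
|x|/\xi\sim\tfrac43\,(Q_2/8)^{1/4}\,|w|^{3/4}\sin(3\omega/4).
$$

*(iii) In all other cases the Fermi surface $s_k=\mu_c$ contains points whose velocity $\nabla s_k$ is nonzero and parallel to $x$. If $v$ is the largest such speed, then $\nu=1$:*
$$
1/\xi\sim|w|\sin\omega\,/\,v .
$$

*In every case, sufficiently close to the critical point,*
$$
0<\limsup_{N\to\infty}N^{d/2}e^{N|x|/\xi}\,|G(Nx)|<\infty .
$$

The proof occupies the next four subsections.

### 4.1 Velocities on the Fermi surface

For a sign pattern $\sigma\in\{\pm1\}^d$ let $e_\sigma=\sum_j\sigma_j$, $M_q=\sum_j\sigma_jx_j^{2q}$ and $Z_\sigma=\sum_j\sigma_j\lambda_j$. For $\tau\ge x_1$,
$$
Z_\sigma(\tau)=e_\sigma-\sum_{q\ge1}\gamma_qM_q\,\tau^{-2q},\qquad \gamma_q>0,\quad\gamma_1=\tfrac12,\quad\gamma_2=\tfrac18 . \tag{5}
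$$
Let $\tau_*$ be the smallest $\tau\ge x_1$ at which some $Z_\sigma$ equals $\mu_c$, with $\tau_*=\infty$ if there is none. A nonzero velocity parallel to $x$ means $\sin k_j=\pm x_j/\tau$ with a common sign, and $\cos k_j=\sigma_j\lambda_j$. Hence $v=|x|/\tau_*$.

**Lemma 1.** *We have $\tau_*=\infty$ exactly in cases (i) and (ii). In case (ii), $Q_2>0$. In both cases, every pattern with $e_\sigma=\mu_c$ satisfies $\sigma_1M_q\ge Q_q$ for all $q$. If $\mu_c<d$, equality holds for a pattern with $\sigma_1=-1$.*

**Proof.** If $\mu_c=d$, then $Z_\sigma<d$ always, and only the all-plus pattern has $e_\sigma=d$. So assume $\mu_c<d$.

Two patterns that differ only in $\sigma_1$ give branches $Z_\sigma$ that join at $\tau=x_1$. Together they take all values strictly between their limits $e_\sigma$, which differ by $2$. Thus $\tau_*<\infty$ unless $\mu_c$ is a van Hove value.

For a van Hove value, let $\sigma^*$ have its $n$ plus signs at the positions $2,\dots,n+1$. Then
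$$
Z_{\sigma^*}-\mu_c=\sum_q\gamma_qQ_q\,\tau^{-2q}.
$$
If $Q_1<0$, this is negative for large $\tau$, while the joined branch tends to $\mu_c+2$. So $\tau_*<\infty$.

Now let $Q_1\ge0$. Put $x_j=0$ for $j>d$. Since $2n\ge d$,
$$
Q_q=(x_1^{2q}-x_2^{2q})-\sum_{j=3}^{n+1}\bigl(x_j^{2q}-x_{j+n-1}^{2q}\bigr),
$$
and every bracket is nonnegative. If $x_1=x_2$, all brackets must vanish. Then $Z_{\sigma^*}\equiv\mu_c$ and $\tau_*=x_1$.

If $x_1>x_2$, convexity of $y\mapsto y^q$ gives
$$
Q_q>q\,x_2^{2q-2}Q_1\ge0\qquad(q\ge2).
$$
A pattern with $e_\sigma=\mu_c$ has $n$ plus signs and $d-n\le n$ minus signs. So at most $n$ of its signs are opposite to $\sigma_1$, which gives $\sigma_1M_q\ge Q_q$, with equality for $\sigma^*$. By (5), such a pattern has $Z_\sigma>\mu_c$ if $\sigma_1=-1$, and $Z_\sigma<\mu_c$ if $\sigma_1=+1$.

A pattern with $e_\sigma>\mu_c$ is obtained from one of the first kind by raising signs, which does not decrease $Z_\sigma$. A pattern with $e_\sigma<\mu_c$ is obtained from one of the second kind by lowering signs. Hence no $Z_\sigma$ reaches $\mu_c$. ∎

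### 4.2 The initial part of the contour

In (2) put $r=Nx$ and $t=N\tau$. We omit the factor $(-i)^{\sum r_j}$, which only shifts all phases below by one real constant. By (B1), for $\operatorname{Re}\tau>x_1$ the integrand is a sum over $\sigma$ of terms
$$
F_\sigma=N^{(1-d)/2}g_\sigma(\tau)\,e^{iN\phi_\sigma(\tau)}\,(1+O(1/N)),\qquad
\phi_\sigma=z\tau-\sum_j\sigma_j\psi_j ,
$$
with $g_\sigma\ne0$. We have $\phi_\sigma'=z-Z_\sigma$, and therefore
$$
\operatorname{Im}\phi_\sigma=b\tau\quad(\tau\ge x_1),\qquad
\frac{\partial\operatorname{Im}\phi_\sigma}{\partial\operatorname{Im}\tau}=\operatorname{Re}(z-Z_\sigma). \tag{6}
$$
Patterns related by permuting equal coordinates of $x$ have identical $F_\sigma$. We identify them and count them with multiplicity.

**Lemma 2.** *Let $x_1<T<\tau_*$, let $\eta>0$ be small, and put $\eta_\sigma=\eta\operatorname{sgn}(\mu_c-Z_\sigma(T))$. For small $w$,*
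$$
\mathcal I(Nx)=\sum_\sigma\int_{T+i\eta_\sigma}^{+\infty}F_\sigma\,d\tau+O(e^{-cN}).
$$

**Proof.** Let $x_1=\dots=x_l>x_{l+1}$, with $x_{d+1}=0$. Choose $\tau_0\in(x_{l+1},x_1)$ close to $x_1$. By (B2), the interval $[0,\tau_0]$ contributes $O(e^{-cN})$.

Beyond $\tau_0$, split only the Bessel factors with $j>l$. Consider one resulting term, and put $Z^\circ=\sum_{j>l}\sigma_j\lambda_j$. The functions $Z^\circ\pm l\lambda_1$ agree at $x_1$ and avoid $\mu_c$ on $[x_1,T]$. So both lie on one side of $\mu_c$. Suppose they lie below it; the other case is handled by reflection in the real axis.

Replace $[\tau_0,T]$ by the other three sides of the rectangle of height $\eta$ above it. By (B1) and (B2), the integrand there is bounded by $e^{-N\operatorname{Im}\phi_\sigma}$ times a power of $N$, where $\sigma_1=\dots=\sigma_l=+1$.

The vertical derivative in (6) is at least $c$ throughout the rectangle. Also $\operatorname{Im}\phi_\sigma\ge0$ on the base, and $\operatorname{Im}\phi_\sigma\ge c$ at $\tau_0$. So the left and top sides contribute $O(e^{-cN})$. On the right side and on $[T,\infty)$, split the remaining $l$ factors. ∎

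### 4.3 The contributing saddles

We show that, for small $w$,
$$
\mathcal I(Nx)=N^{-d/2}\Bigl[\sum_SC_S\,e^{iNS}+o(e^{-Nm})\Bigr],\qquad C_S\ne0,\quad\operatorname{Im}S=m. \tag{7}
$$
The sum is finite and nonempty. Each $S$ is the value of some $\phi_\sigma$ at a simple saddle $\tau_S$, so that $Z_\sigma(\tau_S)=z$. We write $S^0$ for the limit of $S$ as $w\to0$, which is real.

**Case $x_1<\tau_*<\infty$.** Take $T=\tau_*-\epsilon$ and $T'=\tau_*+\epsilon$, with $\epsilon$ small. End each contour by going from $T'+i\eta\operatorname{sgn}(\mu_c-Z_\sigma(T'))$ to $T'$, and then along the real axis. By (6), $\operatorname{Im}\phi_\sigma\ge bT'$ on this final part.

If $Z_\sigma(\tau_*)\ne\mu_c$, join the two nonreal points horizontally. That segment contributes $O(e^{-cN})$.

Otherwise $Z_\sigma-\mu_c$ has a zero of some order $q\ge1$ at $\tau_*$. The order is finite, because $Z_\sigma\equiv\mu_c$ would give $\tau_*=x_1$. In a real-analytic local coordinate $y$, the phase at $w=0$ is a real constant plus $\pm y^{q+1}$. The two points to be joined lie in different sectors where this phase has positive imaginary part.

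Fix a closed disc in $y$ containing both points. Let $m_\sigma$ be the supremum of $\min\operatorname{Im}\phi_\sigma$ over paths joining them in the disc. This level is zero at $w=0$, and hence is $O(|w|)$. The restriction of $\operatorname{Im}\phi_\sigma$ to the boundary circle has no critical values near zero. So the connectivity of the superlevel sets can change at $m_\sigma$ only through interior saddles.

For small $w\ne0$ these saddles are simple and lie within $O(|w|^{1/q})$ of $\tau_*$. We can thus choose a path that crosses a nonempty set of saddles at level $m_\sigma$, each once from valley to valley, and otherwise lies strictly above that level. At each such saddle,
$$
S-S^0\sim\tau_*w. \tag{8}
$$
Since $\tau_*<T'$, the final parts are negligible. Laplace's method gives (7), with $m\sim b\tau_*$.

**Case $\tau_*=x_1$.** Split only the factors with $j>l$, and put $T'=x_1+\epsilon$. For terms with $Z^\circ(x_1)\ne\mu_c$, the rectangle of Lemma 2 gives $\operatorname{Im}\phi_\sigma\ge bT'$ along the whole contour. These terms will be negligible.

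At least one term has $Z^\circ(x_1)=\mu_c$. For such a term use the branch of (B2), and set $\tau=x_1+|w|^2U$ and $\beta=l\sqrt{2/x_1}$. Uniformly for bounded $U$,
$$
|w|^{-3}\bigl(\phi_\sigma(\tau)-\phi_\sigma(x_1)\bigr)\longrightarrow e^{i\omega}U-\tfrac23\beta U^{3/2},\qquad\operatorname{Im}\sqrt U\ge0 .
$$
The imaginary part of the limit has horizontal derivative $\sin\omega-\beta\operatorname{Im}\sqrt U$, which is nondecreasing along horizontal lines. On the horizontal line through the saddle $U=e^{2i\omega}/\beta^2$, which lies off the cut, it has a unique nondegenerate minimum at that saddle.

Use the horizontal segment $|\operatorname{Re}U|\le K$ through the exact saddle. Join its ends vertically to the real axis, and follow the real axis elsewhere. On these added pieces,
$$
\operatorname{Im}\phi_\sigma-bx_1\ge cK|w|^3
$$
for large fixed $K$ and small $w$. On the left real part this follows from $-\operatorname{Im}\psi_1\ge c\,(x_1-\tau)^{3/2}$. Elsewhere it follows from the limit above and from (6).

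Kapteyn's inequality controls the integrand away from the saddle, and the asymptotics in (B2) apply near it. We obtain (7) and (8) again.

**Case $\tau_*=\infty$.** Take $T$ large. If $e_\sigma\ne\mu_c$, rotate the contour to the vertical ray leaving $T+i\eta_\sigma$ away from the real axis. By (6) its contribution is $O(e^{-cN})$.

Let $e_\sigma=\mu_c$. By Lemma 1, the first nonzero $M_q$ has $q\le2$ and has the sign of $\sigma_1$. Put $g=\gamma_q|M_q|$ and $\nu=1-1/(2q)$. For $\sigma_1=-1$ we have $\eta_\sigma<0$, and
$$
\phi_\sigma=S^0+w\tau+\frac g{(2q-1)\,\tau^{2q-1}}+O(\tau^{-2q-1}),
$$
where the remainder is a series with real coefficients.

There is a saddle $\tau_S\sim(g/w)^{1/2q}$. Move vertically from $T+i\eta_\sigma$ to the ray through it. On this vertical segment $\operatorname{Im}\phi_\sigma\ge c$. On the ray, $\operatorname{Im}\phi_\sigma$ equals
$$
\sin(\nu\omega)\Bigl(|w||\tau|+\frac g{(2q-1)\,|\tau|^{2q-1}}\Bigr),
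$$
up to a factor that is close to $1$ for large $T$ and small $w$. After rescaling $\tau$ by $|w|^{-1/2q}$, the error tends to zero holomorphically on compact sets away from the origin. So the saddle is the unique minimum on the ray, it is nondegenerate, and
$$
S-S^0\sim\nu^{-1}g^{1/2q}\,w^\nu. \tag{9}
$$
For $\sigma_1=+1$, the reflected contour gives
$$
\operatorname{Im}S\sim\nu^{-1}g^{1/2q}\,|w|^\nu\sin\bigl(\nu(\pi-\omega)\bigr).
$$
For both values of $\nu$ we have $\sin(\nu(\pi-\omega))\ge\sin(\nu\omega)$, with strict inequality if $\omega<\pi/2$.

By Lemma 1, the smallest $\operatorname{Im}S$ therefore comes from $q=1$, $g=Q_1/2$ in case (i), and from $q=2$, $g=Q_2/8$ in case (ii). For $\mu_c=d$ only $\sigma_1=+1$ occurs, but then $\omega=\pi/2$ and the two sines agree.

This proves (7). In all cases $m$ has the asymptotics claimed for $|x|/\xi$.

### 4.4 Absence of cancellations

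It remains to show that the terms of (7) and their complex conjugates cannot cancel in $G=\operatorname{Re}\mathcal I$. A nontrivial sum of geometric sequences with distinct ratios of modulus one has positive mean square. So it suffices to prove that the numbers $e^{iS}$ and $e^{-i\bar S}$ are all distinct near the critical point.

Each $\tau_S$ is algebraic in $z$, and $dS/dz=\tau_S$. Thus each $S$ is a convergent Puiseux series in the path parameter. A coincidence therefore either holds identically or fails throughout a punctured neighborhood of the critical point. There are two possible identities.

First, suppose that $S-\tilde S$ is constant. Then $\tau_S\equiv\tau_{\tilde S}$, so the two functions $Z_\sigma$ agree on an arc. The functions $\lambda_j$ with distinct $x_j$ are linearly independent. So the two patterns are among those already identified, and the saddles are the same.

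Second, suppose that $S+\overline{\tilde S}$ is constant. On a $\mu$-path we have $\arg w=\theta<\pi/2$, and every dominant saddle obeys (8) or (9). Then $\operatorname{Re}(S-S^0)>0$ for all of them, which is a contradiction.

On a $J$-path, differentiation in $J$ gives
$$
z^2\tau_S=\bar z^{\,2}\,\overline{\tau_{\tilde S}},\qquad z=\frac\mu{1-iJ},\quad\bar z=\frac\mu{1+iJ}.
$$
Both sides are algebraic functions of $J$. Continue them towards $J=-i$, where $z\to\infty$ and $\bar z\to\mu/2$.

A branch of $Z_\sigma$ can become infinite only through a simple pole at $\tau=0$. So the left side has exact order $|J+i|^{-1}$. At $\tau=\infty$ every branch is a constant plus $O(\tau^{-2})$, so the right side is $O(|J+i|^{-1/2})$. This is again a contradiction.

Hence $|x|/\xi=m$, and Theorem 3 is proved. ∎

## 5. Resume of critical indices

For $d=1$, Theorem 3 proves the critical correlation lengths stated in [1].

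For $d=2$ and $\mu\to0$, it gives
$$
\frac1\xi\sim\sqrt{2\mu\cos\theta\,\cos2\varphi}\;\sin\frac\theta2\quad(\varphi<\pi/4),\qquad
\frac1\xi\sim\frac{\mu J}{\sqrt2\,(1+J^2)}\quad(\varphi=\pi/4).
$$
Thus $\nu=1/2$ in every offdiagonal direction, however close to the diagonal. For small $\mu$ the decay rate $|x|/\xi$ at $(2,0)$ exceeds the sum of the rates at $(1,1)$ and $(1,-1)$, so it is not convex.

For $d=3$, $\mu=1$ and $J\to0$, all three indices occur at one critical point:

| Direction | $\nu$ | Asymptotics of $\lvert x\rvert/\xi$ |
|---|---|---|
| $x_1^2>x_2^2+x_3^2$ | $1/2$ | $\sqrt{(x_1^2-x_2^2-x_3^2)\,J}$ |
| $x_1^2=x_2^2+x_3^2$, $\;x_3>0$ | $3/4$ | $\frac43\sqrt{x_2x_3/2}\,\sin(3\pi/8)\,J^{3/4}$ |
| all others | $1$ | $\lvert x\rvert J/v$ |

The middle row consists of the Pythagorean directions. There the quadratic term of the dispersion at a van Hove point cancels, and the quartic term sets the length scale.

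On $\mu$-paths, $\nu=1$ in all directions when $d$ is odd. All three indices occur when $d\ge4$ is even. For $d=4$ the separating cone is $x_1^2+x_4^2=x_2^2+x_3^2$.

## 6. Summary

The diagonal and near-axis formulae of [1] have been replaced by proved results for all directions. For the symmetric model, the index $\nu$ and its amplitude are now determined in every dimension. The pair of indices $1$ and $1/2$ is complete only for $d\le2$. From $d=3$ on, these two indices occupy open cones of directions at every van Hove value inside the band. On the boundary between them the index is $3/4$, unless $x_1=x_2$.

Theorem 1 holds for all $\mu J\ne0$. Theorems 2 and 3 concern a fixed direction near a critical point. Closed formulae far from criticality, for $d\ge3$ or for the antisymmetric model, are not obtained here.
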